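\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title[Long-time limits for stable Fleming--Viot processes]
{A short proof of the long-time limit for stable Fleming--Viot processes
with decaying sampling rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The almost sure scaling limit of Kouritzin and L\^e for $\alpha$-stable
Fleming--Viot processes on $\Rd$ is proved directly in continuous time. The
error is written as an integral of increments of convergent martingales, and
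the theorem is thereby reduced to one variance estimate. The exponent in the
assumption on the sampling rate is lowered from $d/\alpha+1+\varepsilon$ to
$d/\alpha$, which is shown to be optimal. Asymptotics of every order are
obtained by the same argument. Their coefficients are random, and the
expansion with constant coefficients stated by Kouritzin and L\^e is shown to
fail in general.
\end{abstract}
\maketitle

\section{Introduction}

Fix $\alpha\in(0,2]$, a probability measure $\mu$ on $\Rd$ and a positive
continuous function $\phi$ on $[0,\infty)$. Put $A=-(-\Delta)^{\alpha/2}$ and
write $\nu(f)=\int f\,\dd\nu$. The $(\alpha,\phi)$ Fleming--Viot process
started at $\mu$ is the continuous probability-measure-valued process $X$
such that, for every $f\in C^2_b(\Rd)$,
\begin{equation}\label{MP}
M_t(f)=X_t(f)-\mu(f)-\int_0^tX_s(Af)\,\dd s
\end{equation}
is a continuous martingale, null at zero, with
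\begin{equation}\label{QV}
\langle M(f)\rangle_t
=\int_0^t\big(X_s(f^2)-X_s(f)^2\big)\frac{\dd s}{\phi(s)}.
\end{equation}
Any constant factor in the sampling rate has been absorbed into $\phi$. We
write $\PP^\phi_\mu$ for the law of $X$ and $\EE$ for the expectation.
Perkins \cite{Per92}, extending Etheridge and March \cite{EM91}, showed that
this law exists, is unique, and describes a normalized Dawson--Watanabe
process conditioned to have total mass $\phi$.

Strong laws for spatial branching processes go back to Watanabe \cite{Wat67}
and to Asmussen and Hering \cite{AH76}. Versions for superprocesses were
proved, among others, by Wang \cite{Wan10}, by Liu, Ren and Song \cite{LRS13}
and, for stable motions, by Kouritzin and Ren \cite{KR14}. Following
\cite{KR14}, we say that $\nu_t$ converges \emph{shallowly} to $\nu$ if
$\nu_t(f)\to\nu(f)$ for every continuous $f$ such that
$e^{\varepsilon|x|^2}f(x)$ is bounded for some $\varepsilon>0$. Kouritzin and
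L\^e \cite[Theorem 1.1]{KL20} proved that $t^{d/\alpha}X_t$ almost surely
converges shallowly to a multiple of the Lebesgue measure $\lambda_d$,
provided that
\begin{equation}\label{mu}
\int_\Rd|x|^a\mu(\dd x)<\infty\quad\text{for some }a>0
\end{equation}
and $\int_0^\infty s^{d/\alpha+1+\varepsilon}\phi(s)^{-1}\dd s<\infty$ for
some $\varepsilon>0$. The purpose of this article is to give a simpler proof.

\subsection{Statement of Main Results}
For a multi-index $k$, set
\[
\vartheta^k=\frac1{(2\pi)^d}\int_\Rd e^{-|\theta|^\alpha}\theta^k\,\dd\theta,
\qquad
\lambda_d^k(f)=\frac1{k!}\int_\Rd f(y)y^k\,\dd y .
\]
By symmetry, $\vartheta^k=0$ when $|k|$ is odd. Our first result is the
theorem of Kouritzin and L\^e under a weaker assumption on $\phi$.

\begin{theorem}\label{main}
Suppose that \eqref{mu} holds and that
\begin{equation}\label{phi0}
\int_1^\infty s^{d/\alpha}\frac{\dd s}{\phi(s)}<\infty .
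\end{equation}
Then, $\PP^\phi_\mu$-almost surely, $t^{d/\alpha}X_t$ converges shallowly to
$\vartheta^0\lambda_d$ as $t\to\infty$.
\end{theorem}

The exponent $d/\alpha$ in \eqref{phi0} cannot be lowered
(Proposition~\ref{sharp}). Theorem~\ref{main} is deduced from the case $N=0$
of the next result, and a reader interested only in it may take $N=0$
throughout.

\begin{theorem}\label{higher}
Let $N\ge0$ be an integer. Suppose that \eqref{mu} holds and that
\begin{equation}\label{phiN}
\int_1^\infty s^{(2N+d)/\alpha}\frac{\dd s}{\phi(s)}<\infty .
\end{equation}
Let $f$ be bounded and continuous, with
\begin{equation}\label{f}
\int_\Rd|f(x)||x|^N\dd x<\infty
\quad\text{and}\quad
\int_\Rd|\hat f(\theta)||\theta|^\alpha\dd\theta<\infty,
\end{equation}
where $\hat f(\theta)=\int e^{-i\theta\cdot x}f(x)\,\dd x$. The following
hold $\PP^\phi_\mu$-almost surely as $t\to\infty$.
\begin{enumerate}
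\item[(a)] If $\lambda^k_d(f)=0$ for all $|k|<N$, which is no restriction
when $N=0$, then
\begin{equation}\label{lim}
t^{(N+d)/\alpha}X_t(f)\longrightarrow
(-i)^N\sum_{|k|=N}\vartheta^k\lambda_d^k(f).
\end{equation}
\item[(b)] In general,
\begin{equation}\label{exp}
t^{d/\alpha}X_t(f)
=\sum_{|k|\le N}c_k(t)\,t^{-|k|/\alpha}\lambda^k_d(f)+o(t^{-N/\alpha}),
\end{equation}
where the $c_k$ are real processes that do not depend on $f$ and satisfy
$c_k(t)\to(-i)^{|k|}\vartheta^k$.
\end{enumerate}
\end{theorem}

These are the test functions of \cite[Theorem 1.2]{KL20}: a bounded function
satisfying \eqref{f} has a continuous version, and that version is the one
used there. That theorem asserts \eqref{exp} with each $c_k(t)$ replaced by
its limit. Part (a) proves the assertion for $N=0$, and for every $N$ when
the lower moments of $f$ vanish. Without such a restriction the assertion is
false for every $N\ge\alpha$, and so for every $N\ge2$
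(Proposition~\ref{false}). We do not decide the remaining case $N=1<\alpha$.
The occupation times studied in \cite{KL20} are not considered here.

\subsection{Explanation of the Method and the Sampling Rate Assumption}
The proof in \cite{KL20}, like that of L\^e \cite{Le19} for Dawson--Watanabe
processes, follows the scheme of \cite{AH76}. The process is compared, along
a lattice of times $t_n$, with its conditional mean at an earlier time
$\rho(t_n)$. That mean is analyzed along a second lattice, and the gaps
between the $t_n$ are then filled in. Each of the three steps has its own
Borel--Cantelli argument, and $t_n$ and $\rho$ have to be tuned to each other.

We replace all three steps by one identity. If $T_t$ is the stable semigroup,
then
\begin{equation}\label{idea}
t^{d/\alpha}X_t(f)=t^{d/\alpha}X_1(T_{t-1}f)
+\int_0^\infty\big(K^u_t-K^u_{t-u}\big)\,\dd u,
\end{equation}
where, for each lag $u$, $K^u$ is an explicit $L^2$-bounded martingale. The
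first term on the right converges by bounded convergence. The integrand tends
to zero because $K^u$ converges, and Doob's inequality dominates it.
Condition \eqref{phi0} is what bounds $K^u$ in $L^2$: squaring the
normalization gives $s^{2d/\alpha}$, while the mean of $X_s$ has a density of
order at most $s^{-d/\alpha}$.

Several ingredients come from earlier work. The Green function representation
is also the starting point of \cite{LRS13,KL20}. Fourier analysis is used for
such problems in \cite{Wat67,Wan10,KR14}, and the use of \eqref{mu} to
control $e^{i\theta\cdot x}-1$ is taken from \cite{KL20,Le19}. Splitting a
process into martingales indexed by a lag, and applying Doob's inequality to
each, is McLeish's device for mixingales \cite{McL75}. Differentiating a
kernel and applying the stochastic Fubini theorem is standard for Volterra
integrals; see \cite{Pro85}. For superprocesses, an integral of martingales
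is used in \cite{CRSZ15} to control resolvent test functions over unit time
intervals. What we add is the identity \eqref{idea}, in which the
normalization is part of the kernel and the kernel is integrated from
infinite lag, together with the estimate in Lemma~\ref{kernel}.

\subsection{Article Outline}
Section~\ref{sec:FV} recalls the stochastic calculus of $X$ and proves a
convergence criterion. Section~\ref{sec:stable} verifies the criterion and
proves both theorems. Section~\ref{sec:counter} contains two counterexamples,
which play no part in those proofs. We write $F\lesssim G$ if $F\le CG$ for a
constant $C$ depending only on $d,\alpha,N,\mu,f$ and the number $b$ fixed
below.

\section{Fleming--Viot processes}\label{sec:FV}

\subsection{Martingale measures}
Let $m_s=\EE X_s$ be the mean measure, and let
\[
V_s(g)=\min_{c\in\mathbb R}m_s\big((g-c)^2\big)
\]
be the variance of $g$ under $m_s$. Since
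$X_s(g^2)-X_s(g)^2\le X_s((g-c)^2)$ for every $c$,
\begin{equation}\label{var}
\EE\big[X_s(g^2)-X_s(g)^2\big]\le V_s(g).
\end{equation}
The martingales \eqref{MP} extend to a worthy martingale measure $M$, with
dominating measure
$[X_s(\dd x)\delta_x(\dd y)+X_s(\dd x)X_s(\dd y)]\,\dd s/\phi(s)$. We use two
standard facts from \cite[Chapter 2]{Wal86}, both for deterministic Borel
integrands.

\medskip\noindent\textbf{Stochastic integrals.}
If $\int_r^Tm_s(g_s^2)\,\dd s/\phi(s)<\infty$, then
$\int_r^t\int g_s(x)\,\dd M(s,x)$, $r\le t\le T$, is a continuous
square-integrable martingale with quadratic variation
$\int_r^t(X_s(g_s^2)-X_s(g_s)^2)\,\dd s/\phi(s)$. In particular, an integrand
that does not depend on $x$ has integral zero.

\medskip\noindent\textbf{Stochastic Fubini theorem}
\cite[Theorem 2.6]{Wal86}.
If $\pi$ is a finite measure and
$\int\!\int_r^tm_s(g_{s,u}^2)\,\phi(s)^{-1}\dd s\,\pi(\dd u)<\infty$, then
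the two iterated integrals of $g_{s,u}(x)$ against $\pi(\dd u)$ and against
$\dd M(s,x)$ on $[r,t]\times\Rd$ agree almost surely.

\medskip
Let $\e_\theta(x)=e^{i\theta\cdot x}$, so that
$A\e_\theta=-|\theta|^\alpha\e_\theta$ and
$T_t\e_\theta=e^{-t|\theta|^\alpha}\e_\theta$. The product rule for
$s\mapsto e^{-(t-s)|\theta|^\alpha}X_s(\e_\theta)$ gives, for $f=\e_\theta$
and $0\le r\le t$, the usual Green function representation
\begin{equation}\label{green}
X_t(f)=X_r(T_{t-r}f)+\int_r^t\!\int_\Rd T_{t-s}f(x)\,\dd M(s,x)
\quad\text{a.s.}
\end{equation}
By Fourier inversion and the stochastic Fubini theorem, \eqref{green} holds
for every continuous $f$ with $f,\hat f\in L^1$.

Taking expectations in \eqref{green} with $r=0$ and $f=\e_\theta$ shows that
$m_s$ is the law of $\xi+s^{1/\alpha}S$, where $\xi$ has law $\mu$ and $S$ is
independent of $\xi$ with characteristic function $e^{-|\theta|^\alpha}$. The
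density of $S$ is bounded, and its moments of positive order below $\alpha$
are finite. From now on we assume \eqref{mu} and fix $b$ with
$0<2b<\min(a,\alpha,1)$. Then
\begin{equation}\label{mean}
m_s(\dd x)\lesssim s^{-d/\alpha}\,\dd x
\quad\text{and}\quad
\int_\Rd|x|^{2b}m_s(\dd x)\lesssim s^{2b/\alpha}
\qquad(s\ge1).
\end{equation}

\subsection{Long term asymptotics}
The next proposition contains all the probability in the proof. Put
\[
w(u)=\min\big(u^{-1/2},\,u^{-1-b/\alpha}\big),
\]
which is integrable on $(0,\infty)$.

\begin{proposition}\label{criterion}
Suppose that $\int_1^\infty s^\kappa\,\dd s/\phi(s)<\infty$. Let $g_{s,u}(x)$
be jointly continuous in $s\ge1$, $u>0$ and $x\in\Rd$, with
\begin{align}
V_s(g_{s,u})&\le Cs^\kappa w(u)^2,\label{key}\\
|g_{s,u}(x)|&\le C_T(1+|x|^b)\,w(u)\quad\text{for }s\le T,\label{crude}
\end{align}
where $C$ and, for each $T$, $C_T$ are finite constants. Let $R$ be a
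continuous process such that, for each $t\ge1$,
\[
R_t=\int_1^t\!\int_\Rd\Big(\int_{t-s}^\infty g_{s,u}(x)\,\dd u\Big)\dd M(s,x)
\quad\text{a.s.}
\]
Then $R_t\to0$ almost surely as $t\to\infty$.
\end{proposition}

\begin{proof}
Define
\[
K^u_t=\int_1^t\!\int_\Rd g_{s,u}(x)\,\dd M(s,x)\quad(t\ge1),
\qquad K^u_t=0\quad(t\le1).
\]
By \eqref{crude} and \eqref{mean}, these martingales exist and depend
continuously on $u$ in $L^2(\Omega;C[1,T])$ for each $T$. We may therefore
take them jointly measurable. The same bounds allow the stochastic Fubini
theorem with measure $w(u)\,\dd u$ and integrand
$1_{\{u>t-s\}}g_{s,u}/w(u)$. For each $t\ge1$ it gives
\begin{equation}\label{lag}
R_t=\int_0^\infty\big(K^u_t-K^u_{t-u}\big)\,\dd u\quad\text{a.s.}
\end{equation}
By Doob's inequality, \eqref{var} and \eqref{key},
\[
\EE\sup_t|K^u_t|^2\le4C\,w(u)^2\int_1^\infty s^\kappa\frac{\dd s}{\phi(s)}.
\]
Hence each $K^u$ converges almost surely, and
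$\EE\int_0^\infty\sup_t|K^u_t|\,\dd u<\infty$. By Fubini's theorem, with
probability one the integrand in \eqref{lag} tends to zero for almost every
$u$ and is dominated by the integrable function $2\sup_t|K^u_t|$. So the
right side of \eqref{lag} is continuous in $t$ and tends to zero. As $R$ is
also continuous, \eqref{lag} holds for all $t\ge1$ simultaneously, and the
result follows.
\end{proof}

\section{Stable Fleming--Viot processes}\label{sec:stable}

\subsection{The stable semigroup}
Put $\beta=(N+d)/\alpha$ and $\kappa=(2N+d)/\alpha=2\beta-d/\alpha$. If $f$
is as in Theorem~\ref{higher}, then $f\in L^1$, $\hat f$ is bounded and of
class $C^N$, and $(1+|\theta|^\alpha)\hat f\in L^1$. Taylor's formula reads
\begin{equation}\label{taylor}
\hat f(\theta)=\sum_{|k|\le N}(-i\theta)^k\lambda^k_d(f)+o(|\theta|^N)
\qquad(\theta\to0).
\end{equation}
Under the hypothesis of part (a), it follows that
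$|\hat f(\theta)|\lesssim|\theta|^N$ on all of $\Rd$.

\begin{lemma}\label{kernel}
Let $f$ be as in Theorem~\ref{higher}(a). For $s\ge1$ and $u\ge0$, set
\[
h_{s,u}(x)=(s+u)^\beta\big(T_uf(x)-T_uf(0)\big),
\qquad g_{s,u}=-\partial_uh_{s,u}.
\]
Then $g$ is jointly continuous and satisfies \eqref{key} and \eqref{crude},
and $h_{s,u}(x)\to0$ as $u\to\infty$.
\end{lemma}

\begin{proof}
By Fourier inversion,
$g_{s,u}(x)=(2\pi)^{-d}\int(e^{i\theta\cdot x}-1)q(\theta)\,\dd\theta$, where
\[
q(\theta)=(s+u)^\beta\Big(|\theta|^\alpha-\frac{\beta}{s+u}\Big)
e^{-u|\theta|^\alpha}\hat f(\theta).
\]
Thus $g$ is continuous, and it is bounded when $s$ and $u$ are bounded. Since
$(z+\beta)e^{-z}\lesssim e^{-z/2}$ for $z\ge0$, we also have
\begin{equation}\label{q}
|q(\theta)|\lesssim(s+u)^\beta u^{-1}|\theta|^Ne^{-u|\theta|^\alpha/2}.
\end{equation}

\emph{Long lags, $u\ge s$.} From \eqref{q} and
$|e^{i\theta\cdot x}-1|\le2|\theta|^b|x|^b$,
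\[
|g_{s,u}(x)|\lesssim|x|^bu^{\beta-1}
\int_\Rd|\theta|^{N+b}e^{-u|\theta|^\alpha/2}\dd\theta
\lesssim|x|^bu^{-1-b/\alpha}=|x|^bw(u).
\]
Together with the boundedness just noted, this proves \eqref{crude}. By
\eqref{mean}, it also gives
$V_s(g_{s,u})\lesssim s^{2b/\alpha}w(u)^2\le s^\kappa w(u)^2$. The same
computation for $h$ gives $|h_{s,u}(x)|\lesssim|x|^bu^{-b/\alpha}$, which
tends to zero.

\emph{Short lags, $0<u\le s$.} Up to an additive constant, $g_{s,u}$ is the
inverse Fourier transform of $q$. So
$V_s(g_{s,u})\lesssim s^{-d/\alpha}\|q\|_{L^2}^2$ by \eqref{mean} and
Plancherel's theorem, and it suffices to show that
$\|q\|_{L^2}^2\lesssim s^{2\beta}w(u)^2$. For $u\ge1$, \eqref{q} gives
\[
\|q\|_{L^2}^2\lesssim s^{2\beta}u^{-2-\kappa}\le s^{2\beta}w(u)^2 .
\]
For $u\le1$, we have $(1+|\theta|^\alpha)e^{-2u|\theta|^\alpha}\le u^{-1}$,
and therefore
\[
\|q\|_{L^2}^2\lesssim s^{2\beta}u^{-1}\|\hat f\|_\infty
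\int_\Rd(1+|\theta|^\alpha)|\hat f(\theta)|\,\dd\theta
\lesssim s^{2\beta}w(u)^2.\qedhere
\]
\end{proof}

\subsection{Limit theorems}

\begin{proof}[Proof of Theorem~\ref{higher}]
(a) The process $R_t=t^\beta\big(X_t(f)-X_1(T_{t-1}f)\big)$, $t\ge1$, is
continuous. By Lemma~\ref{kernel},
\[
t^\beta T_{t-s}f(x)=t^\beta T_{t-s}f(0)+\int_{t-s}^\infty g_{s,u}(x)\,\dd u
\qquad(1\le s\le t).
\]
Insert this into \eqref{green} with $r=1$. The first term on the right does
not depend on $x$, so its stochastic integral vanishes.
Proposition~\ref{criterion} therefore applies, and $R_t\to0$ almost surely.
Next,
\[
u^\beta T_uf(x)=\frac1{(2\pi)^d}\int_\Rd
e^{iu^{-1/\alpha}\theta\cdot x-|\theta|^\alpha}\,
u^{N/\alpha}\hat f(u^{-1/\alpha}\theta)\,\dd\theta ,
\]
and the integrand is dominated by a multiple of
$|\theta|^Ne^{-|\theta|^\alpha}$. By \eqref{taylor}, $u^\beta T_uf$ converges
boundedly and pointwise, as $u\to\infty$, to the constant on the right of
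\eqref{lim}. Since $X_1$ is a probability measure, $t^\beta X_1(T_{t-1}f)$
converges to the same constant.

(b) Take a real even $\chi\in C_c^\infty(\Rd)$ equal to $1$ near the origin,
and define real Schwartz functions $\psi_k$ by
$\hat\psi_k(\theta)=(-i\theta)^k\chi(\theta)$. By \eqref{taylor},
$\lambda^j_d(\psi_k)=1_{\{j=k\}}$. For $|k|\le N$, part (a) with $|k|$ in
place of $N$ shows that
\[
c_k(t):=t^{(|k|+d)/\alpha}X_t(\psi_k)\longrightarrow(-i)^{|k|}\vartheta^k
\quad\text{a.s.}
\]
All moments of $f-\sum_{|k|\le N}\lambda^k_d(f)\psi_k$ up to order $N$
vanish. Part (a) for this function is \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\nu_t=t^{d/\alpha}X_t$, $\nu=\vartheta^0\lambda_d$ and
$\psi(x)=\exp(-\sqrt{1+|x|^2})$. Let $D\subset C_c^\infty(\Rd)$ be countable
and uniformly dense in $C_0(\Rd)$. By Theorem~\ref{higher}(a) with $N=0$,
there is an event of probability one on which
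$\nu_t(\zeta\psi)\to\nu(\zeta\psi)$ for all $\zeta\in D\cup\{1\}$. Let $f$ be
continuous with $e^{\varepsilon|x|^2}f(x)$ bounded. Then
$f/\psi\in C_0(\Rd)$, so for each $\delta>0$ some $\zeta\in D$ satisfies
$|f-\zeta\psi|\le\delta\psi$. On that event,
\[
\limsup_{t\to\infty}|\nu_t(f)-\nu(f)|\le2\delta\,\nu(\psi).
\]
Let $\delta\to0$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{The sampling rate assumption}

\begin{proposition}\label{sharp}
For all $d$ and $\alpha$, there is a positive continuous $\phi$ such that
$\int_1^\infty s^p\,\dd s/\phi(s)<\infty$ for every $p<d/\alpha$, but the
conclusion of Theorem~\ref{main} fails for every $\mu$.
\end{proposition}

\begin{proof}
For $n\ge1$, put $r_n=2^{nd/\alpha}$ and $J_n=[2^n,2^n+r_n^{-2}]$. Let
$1/\phi(s)=e^{-s}+\sum_n\eta_n(s)$, where $\eta_n\ge0$ is continuous, is
supported in $J_n$ and has integral $1/r_n$. The stated integrals are finite,
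and $r_n\int_{J_n}\dd s/\phi(s)\to1$.

Suppose that the conclusion of Theorem~\ref{main} holds. Fix a nonzero
$f\in C_c^\infty(\Rd)$ and consider the martingales
$L^n_t=r_n(M_t(f)-M_{2^n}(f))$, $t\in J_n$. By \eqref{MP},
\[
\sup_{t\in J_n}|L^n_t|
\le r_n\sup_{t\in J_n}|X_t(f)-X_{2^n}(f)|+\frac{\|Af\|_\infty}{r_n}
\longrightarrow0\quad\text{a.s.}
\]
Let $\tau_n$ be the first time that $|L^n|=1$, or the right endpoint of $J_n$
if there is no such time. By bounded convergence,
$\EE\langle L^n\rangle_{\tau_n}=\EE(L^n_{\tau_n})^2\to0$. However, almost
surely $\tau_n$ is the right endpoint for all large $n$, and then \eqref{QV}
gives
\[
\langle L^n\rangle_{\tau_n}
=r_n^2\int_{J_n}\big(X_s(f^2)-X_s(f)^2\big)\frac{\dd s}{\phi(s)}
\longrightarrow\vartheta^0\lambda_d(f^2)>0 .
\]
This contradicts Fatou's lemma.
\end{proof}

\subsection{Expansions with constant coefficients}
Define the deterministic function
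\[
F(t)=\sum_{|k|\le N}(-i)^{|k|}\vartheta^k\lambda^k_d(f)\,t^{-(|k|+d)/\alpha}.
\]
The conclusion of \cite[Theorem 1.2]{KL20} is that
\begin{equation}\label{claim}
X_t(f)=F(t)+o\big(t^{-(N+d)/\alpha}\big)\quad\PP^\phi_\mu\text{-a.s.}
\end{equation}
In the last step of the proof given there, the term of index $k$ is replaced
by its leading asymptotic. This makes an error $o(t^{-(|k|+d)/\alpha})$,
which is not enough for \eqref{claim} when $|k|<N$. The case $N=0$, and with
it \cite[Theorem 1.1]{KL20}, is unaffected. A shift of time shows that the
step cannot be repaired in general.

\begin{proposition}\label{false}
Let $N\ge\alpha$ and $f(x)=e^{-|x|^2}$. There are $\mu$ satisfying \eqref{mu}
and $\phi(t)=ce^t$ with $c>0$ for which \eqref{claim} fails.
\end{proposition}

\begin{proof}
Suppose that \eqref{claim} holds for all such $\mu$ and $\phi$. Let $X$ start
at $\delta_0$, with $\phi(t)=e^t$. By \eqref{mean}, $X_1$ almost surely
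satisfies \eqref{mu}. By the Markov property, the conditional law of
$(X_{1+t})_{t\ge0}$ given $X_1$ is $\PP^{\phi(1+\cdot)}_{X_1}$. Applying
\eqref{claim} to this process and to $X$, we find that $X_{1+t}(f)$ is within
$o(t^{-(N+d)/\alpha})$ of both $F(t)$ and $F(t+1)$. Since $N\ge\alpha$, it
follows that $F(t)-F(t+1)=o(t^{-1-d/\alpha})$. But the definition of $F$
gives
\[
t^{1+d/\alpha}\big(F(t)-F(t+1)\big)\longrightarrow
\frac d\alpha\,\vartheta^0\lambda_d(f)>0,
\]
a contradiction.
\end{proof}

\end{document}
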